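\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}} \newcommand{\ZZ}{\mathbb{Z}} \newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cB}{\mathcal{B}} \newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}} \newcommand{\cP}{\mathcal{P}} \newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}} \newcommand{\bS}{\mathbf{S}} \newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}} \newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}} \newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Ort}{\mathrm{O}} \newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\chr}{char} \DeclareMathOperator{\rk}{rk} \DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
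\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gradings on exceptional Jordan pairs and triple systems]{Gradings on exceptional Jordan pairs over any field\\ and on their triple systems in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field, we classify the fine gradings on the Jordan pairs of types bi-Cayley and Albert up to equivalence, and their gradings by abelian groups up to isomorphism. No grading group is assumed in the first classification: we prove that every fine set grading on these pairs is an abelian group grading. Over an algebraically closed field of any characteristic, we classify the fine abelian group gradings on all simple exceptional Jordan triple systems, and the fine set gradings on those that are not polarized.
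\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Two types of finite-dimensional central simple Jordan pairs are exceptional: the bi-Cayley pairs, of dimension $16$, and the Albert pairs, of dimension $27$ (\cite{L75}). Aranda-Orna \cite{A17} classified their fine gradings under three hypotheses: the field is algebraically closed, its characteristic is not $2$, and the gradings are by abelian groups. He found two on the bi-Cayley pair and three on the Albert pair. Under the same hypotheses he treated one triple system attached to each pair, and found three and four fine gradings. (One grading of each Albert system disappears in characteristic $3$.) Related classifications are known for octonion algebras (\cite{E98}, \cite{EK18}), the Albert algebra (\cite{DM09}, \cite{EK12}) and Kantor systems of Hurwitz type (\cite{AC20}). A general reference is \cite{EKmon}.

Our first goal is to remove all three hypotheses for the pairs. Theorem~\ref{finepairs} lists the fine set gradings on all exceptional pairs over any field, and shows that they are abelian group gradings. Theorem~\ref{Ggradings} classifies the $G$-gradings up to isomorphism, for any abelian group $G$.

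Our second goal is to complete the classification for triple systems over an algebraically closed field. There are six simple exceptional Jordan triple systems if the characteristic is not $2$, and seven if it is $2$. Theorem~\ref{finetriples} gives the fine abelian group gradings on all of them. There are $47$ in characteristic different from $2$ and $3$, including the seven of \cite{A17}, and $15$ in characteristic $2$. Theorem~\ref{settriples} gives the fine set gradings on the nonpolarized systems; here fine gradings which are not group gradings do occur. We do not classify gradings on triple systems over other fields, where our reduction to pairs fails (Remark~\ref{rational}).

The use of homogeneous idempotents comes from \cite{A17}, and the use of a maximal torus of the stabilizer to refine a grading comes from Elduque and Kochetov \cite{EK23}.

The rest of this section fixes notation. In Section~2 we produce homogeneous idempotents without a grading group. Section~3 constructs three families of gradings on the pairs, and Section~4 classifies all gradings on the pairs in terms of them. Sections~5 and~6 deal with set gradings and group gradings on triple systems.

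\subsection{Exceptional Jordan pairs}
Until Section~5 the field $\FF$ is arbitrary. Jordan systems are quadratic and finite-dimensional. We use the notation $Q_x$, $\{x,y,z\}=D(x,y)z$ and $\cV^\sigma_i(e)$ ($\sigma=\pm$, $i=0,1,2$) of \cite{L75} for products and Peirce spaces.

Let $J$ be an Albert algebra, with norm $N$, adjoint $x^\#$, its linearization $x\times y$, and nondegenerate trace form $T(x,y)$. Put $T(x)=T(x,1)$ and $S(x)=T(x^\#)$. The form $T(x\times y,z)$ is symmetric, $x^{\#\#}=N(x)x$, $1\times x=T(x)1-x$, and (see \cite[\S33]{GPR})
\begin{gather}
U_xy=T(x,y)x-x^\#\times y,\qquad x^\#=x^2-T(x)x+S(x)1,\label{id1}\\
x\times(x^\#\times y)=N(x)y+T(x,y)x^\#,\label{id2}\\
(x\times y)^\#+x^\#\times y^\#=T(x^\#,y)y+T(x,y^\#)x,\label{id3}\\
N(x\times y)=T(x^\#,y)T(x,y^\#)-N(x)N(y).\label{id4}
\end{gather}
An \emph{Albert pair} is a pair $\cV_J=(J,J)$ with $Q_x=U_x$. The isomorphisms of Albert pairs are the maps $(g,(g^*)^{-1})$, where $g$ is a norm similarity and $g^*$ is its adjoint for $T$. A nonzero element $x$ has \emph{rank} $1$ if $x^\#=0$, rank $3$ if $N(x)\ne0$, and rank $2$ otherwise. A \emph{bi-Cayley pair} is the Peirce $1$-space of a rank $1$ idempotent of an Albert pair. Pairs of either type are called \emph{exceptional}. They, and their Peirce subpairs, are von Neumann regular.

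Let $C$ be an octonion algebra with norm $n$ and trace $t$. The Albert algebra $H_3(C)$ consists of the elements $x=\sum(\alpha_iE_i+\iota_i(x_i))$ with $\alpha_i\in\FF$, $x_i\in C$. With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$,
\begin{gather*}
N(x)=\alpha_1\alpha_2\alpha_3-\sum\alpha_in(x_i)+t(x_1x_2x_3),\\
x^\#=\sum\big((\alpha_j\alpha_k-n(x_i))E_i+\iota_i(\overline{x_jx_k}-\alpha_ix_i)\big).
\end{gather*}
We write $\cA(C)$ for its pair and $\cB(C)$ for the Peirce $1$-space of $E_3=(E_3,E_3)$, so $\cB(C)^\sigma=\iota_1(C)\oplus\iota_2(C)$. If $C$ is split, we write $\cA$ and $\cB$ and call these pairs \emph{split}. From \eqref{id1},
\begin{equation}\label{products}
\begin{gathered}
Q_{\iota_i(x)}\iota_i(y)=\iota_i(x\bar yx),\qquad Q_{\iota_i(x)}E_j=n(x)E_k,\qquad Q_{\iota_i(x)}E_k=n(x)E_j,\\
\{\iota_1(x),\iota_1(y),\iota_2(z)\}=\iota_2(\bar x(yz)),\qquad
\{\iota_2(x),\iota_2(y),\iota_1(z)\}=\iota_1((zy)\bar x),\\
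\{\iota_i(x),E_k,\iota_j(y)\}=\iota_k(\overline{xy}).
\end{gathered}
\end{equation}

\subsection{Automorphism groups and coordinates}
We use the following standard facts, valid in all characteristics (see \cite[\S17]{L75}, \cite{L78}, \cite{L79}, \cite{Sp73}).
\begin{itemize}
\item[(F1)] Over an algebraic closure $\bar\FF$, every exceptional pair is split, and its idempotents of a given rank are conjugate.
\item[(F2)] The group scheme $\bH=\AAut(\cB)$, resp.\ $\AAut(\cA)$, is smooth and connected. It is the Levi subgroup with root system $\Phi=D_5$, resp.\ $E_6$, of the split adjoint group of type $E_6$, resp.\ $E_7$. Thus the character group $X$ of a split maximal torus is the root lattice $E_6$, resp.\ $E_7$. The modules $\cV^\pm$ are minuscule and dual to each other, and the center $\Gm$ acts by $(\lambda,\lambda^{-1})$.
\item[(F3)] Restriction identifies the stabilizer of $E_3$ in $\AAut(\cA)$ with $\AAut(\cB)$. The action on $W=\FF E_1\oplus\FF E_2\oplus\iota_3(C)$, with quadratic form $q=\alpha_1\alpha_2-n(x_3)$, identifies $\AAut(\cB)/\Gm$ with the group of proper projective similarities of $q$.
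\end{itemize}

\begin{lemma}\label{coordinates}
Let $e_3$ be a rank $1$ idempotent of an Albert pair $\cV$, and $B=\cV_1(e_3)$. There are rank $2$ idempotents $c_1\in B$ and $c_2\in B_1(c_1)$. For any such choice there is an isomorphism $\cV\to\cA(C)$, for some $C$, sending $e_3,c_1,c_2$ to $E_3,\iota_1(1),\iota_2(1)$.
\end{lemma}
\begin{proof}
By regularity, $B$ has a nonzero idempotent. If its rank is $1$, add an orthogonal one. This gives $c_1$, and $c_2$ is found in the same way.

Put $e_2^\sigma=Q(c_1^\sigma)e_3^{-\sigma}$ and $e_1^\sigma=Q(c_2^\sigma)e_3^{-\sigma}$. Over $\bar\FF$ we may assume by (F1) and (F3) that $e_3=E_3$ and $c_1=\iota_1(1)$, and then $c_2=(\iota_2(x),\iota_2(x)/n(x))$ for some $x$. Hence the $e_i$ are orthogonal rank $1$ idempotents, and in the isotope $\cV^+$ with unit $\sum e_i^+$ we have $(c_1^+)^2=e_2^++e_3^+$ and $(c_2^+)^2=e_3^++e_1^+$. Jacobson's coordinatization theorem (\cite[\S37]{GPR}) says that an Albert algebra with such a strongly connected frame is some $H_3(C)$, with $e_i^+=E_i$ and $c_i^+=\iota_i(1)$.
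\end{proof}

\section{Generalities about gradings}

\subsection{Gradings on Jordan pairs and triple systems}
A \emph{grading}, or \emph{set grading}, on a pair $\cV$ is a direct sum decomposition of $\cV^+$ and of $\cV^-$ into nonzero subspaces, the \emph{components}, with the following property. If $Y,Y''\subseteq\cV^\sigma$ and $Y'\subseteq\cV^{-\sigma}$ are components, then each of $\{Y,Y',Y''\}$ and $Q(Y)Y'$ lies in a component. Elements of components are \emph{homogeneous}, and a subspace spanned by homogeneous elements is \emph{graded}. An \emph{equivalence} is an isomorphism mapping components onto components, and $\Aut(\Gamma)$ is the group of self-equivalences of $\Gamma$. A grading is \emph{fine} if it has no proper refinement.

For an abelian group $G$, a \emph{$G$-grading} is a decomposition $\cV^\sigma=\bigoplus\cV^\sigma_g$ with $\{\cV^\sigma_g,\cV^{-\sigma}_h,\cV^\sigma_l\}\subseteq\cV^\sigma_{g+h+l}$ and $Q(\cV^\sigma_g)\cV^{-\sigma}_h\subseteq\cV^\sigma_{2g+h}$. Equivalently, it is a homomorphism from the Cartier dual $G^D$ to $\AAut(\cV)$. Isomorphisms of $G$-gradings preserve degrees. A \emph{group grading} is a grading that comes from a $G$-grading with $G$ abelian, and a \emph{fine group grading} is one with no proper refinement of this kind.

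The \emph{universal group} $\cU(\Gamma)$ is the abelian group generated by the components, with the relations imposed by the nonzero products. Its dual $\cU(\Gamma)^D$ is the \emph{diagonal group} of $\Gamma$, formed by the automorphisms that are scalar on each component. The fine group gradings correspond in this way to the maximal diagonalizable subgroupschemes of $\AAut(\cV)$ (\cite[\S1.4]{EKmon}). The same definitions apply to triple systems. Unlike \cite{A17}, we never join a component of $\cV^+$ to one of $\cV^-$; for fine gradings this makes no difference.

If a split torus $\bS\subseteq\AAut(\cV)$ preserves every component of $\Gamma$, then the nonzero intersections of components with weight spaces form a grading $\Gamma^{\bS}$. We will also use two elementary observations, the first of which follows by counting components.
\begin{itemize}
\item[(G1)] If linear bijections $I\to I'$ and $I'\to I$ of graded spaces map components into components, then they map components onto components.
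\item[(G2)] Three homogeneous vectors that are pairwise independent but linearly dependent lie in one component.
\end{itemize}

\subsection{Homogeneous idempotents}
An idempotent $e$ is \emph{homogeneous} if $e^+$ and $e^-$ are.

\begin{lemma}\label{idempotent}
Let $\cV$ be a graded von Neumann regular pair and let $0\neq x\in\cV^\sigma$ be homogeneous. There is a homogeneous idempotent $e\ne0$ with $e^\sigma\in Q_x\cV^{-\sigma}$.
\end{lemma}
\begin{proof}
The space $I=Q_x\cV^{-\sigma}$ is graded and contains $x$. Replacing $x$ by another homogeneous element of $I$, so as to minimize $\dim I$, we may assume that $Q_z\cV^{-\sigma}=I$ for all homogeneous $0\ne z\in I$. Choose a homogeneous $y$ with $z=Q_xy\neq0$. Since $Q_z=Q_xQ_yQ_x$, the map $Q_xQ_y$ is bijective on $I$. Apply (G1) to $Q_y\colon I\to Q_yI$ and $Q_x\colon Q_yI\to I$. We get a homogeneous $x'$ with $Q_xx'=x$, and then $x$ and $Q_{x'}x$ form an idempotent.
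\end{proof}

\begin{lemma}\label{peirce}
The Peirce spaces of a homogeneous idempotent $e$ of a graded exceptional pair are graded.
\end{lemma}
\begin{proof}
Assume $e\ne0$. Let $z=z_2+z_1+z_0\in\cV^\sigma$ be homogeneous and put $D=D(e^\sigma,e^{-\sigma})$. The elements $z_2=Q(e^\sigma)Q(e^{-\sigma})z$, $Dz=2z_2+z_1$ and $D^2z=4z_2+z_1$ are homogeneous. Hence so is $z_1$: this is clear if $2z_2=0$ or $z_1=0$, and follows from (G2) otherwise. Thus $\cV_2(e)$ and $\cV_1(e)$ are graded.

It now suffices to show that $Q(\cV_1^\sigma(e))\cV_2^{-\sigma}(e)$ spans $\cV_0^\sigma(e)$. We can check this over $\bar\FF$, for $\sigma=+$ and one idempotent of each rank. For maximal rank, $\cV_0(e)=0$. For $E_3$ and $E_1+E_2$ in $\cA$ it follows from \eqref{products}. In $\cB$ take $e=(\iota_1(p),\iota_1(\bar p))$, where $p\ne0,1$ is an idempotent of $C$, and let $P=\{p,\bar p\}^\perp$. Then
\begin{equation}\label{peirceB}
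\cB_1^+(e)=\iota_1(P)\oplus\iota_2(\bar pC),\qquad \cB_0^+(e)=\iota_1(\FF\bar p)\oplus\iota_2(pC).
\end{equation}
For $x\in P$ and $z\in\bar pC$ we have $Q_{\iota_1(x)}e^-=-n(x)\iota_1(\bar p)$ and $\{\iota_1(x),e^-,\iota_2(z)\}=\iota_2(\bar xz)$. The products $\bar xz$ span $pC$.
\end{proof}

\section{Construction of gradings on the exceptional pairs}

The gradings in the next three examples, and those equivalent to them, will be called \emph{standard}. Put $m=2$ for bi-Cayley pairs and $m=3$ for Albert pairs. A grading is a \emph{division grading} if all its nonzero homogeneous elements are invertible.

\begin{example}
The \emph{Cartan grading} on $\cB$ or $\cA$ is the $X$-grading by the weight spaces of a split maximal torus. Its components are lines spanned by rank $1$ elements. In this case we put $A=0$.
\end{example}

\begin{example}
Let $A=\ZZ_2^r$ with $0\le r\le3$. Let $K$ be a composition division algebra of dimension $2^{3-r}$ with nondegenerate polar form, so $r\le2$ if $\chr\FF=2$. Let $\nu\colon A\to\FF^\times/n(K^\times)$ be a homomorphism. Double $K$ $r$ times, using elements whose norms represent the values of $\nu$ on a basis of $A$. We get an octonion algebra $C=C(K,\nu)$ with a division $A$-grading, such that $n(x)\in\nu(a)$ for $0\ne x\in C_a$. Its graded isomorphism class depends only on $K$ and $\nu$, and determines them (cf.\ \cite{EK18}).

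Let $g_1,\dots,g_m$ be the basis of $\ZZ^m$. The \emph{Cayley--Dickson grading} on $\cB(C)$ or $\cA(C)$ is the $\ZZ^m\times A$-grading given by
\begin{equation}\label{CDdegrees}
\deg\iota_i(C_a)^\sigma=\sigma g_i+a,\qquad \deg E_i^\sigma=\sigma(g_j+g_k-g_i).
\end{equation}
\end{example}

\begin{example}\label{Tits}
Let $J$ be an Albert algebra with a division grading whose support is the group $A=\ZZ_3^r$, $0\le r\le 3$. The associated \emph{Tits grading} on $\cV_J$ is the $\ZZ\times A$-grading with $\deg J_a^\sigma=(\sigma1,a)$.

For $r=0$, $J$ is any Albert division algebra. For $r\geq1$, take a basis $a_1,\dots,a_r$ of $A$. Let $D$ be a central simple associative algebra of degree $3$ with a division grading of support $A'=\langle a_1,\dots,a_{r-1}\rangle$, and let $\mu\in\FF^\times$. The first Tits construction $J(D,\mu)=D^3$ has unit $(1,0,0)$ and norm
\begin{equation}\label{Titsnorm}
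N(x_0)+\mu N(x_1)+\mu^{-1}N(x_2)-T(x_0x_1x_2).
\end{equation}
Shifting the degrees in the three copies of $D$ by $0,a_r,-a_r$ gives a division $A$-grading on it.

The possibilities for $D$ are as follows, with $0\ne v_i\in D_{a_i}$. If $r=1$, $D$ is a division algebra. If $r=2$, $L=D_0$ is a cubic field and conjugation by $v_1$ induces a nontrivial automorphism $\rho$ of $L$, so $D$ is the cyclic algebra $(L,\rho,v_1^3)$. If $r=3$, $D$ is a symbol algebra: $v_1^3,v_2^3\in\FF^\times$ and $v_2v_1=\omega v_1v_2$, with $\omega\in\FF$ a primitive cube root of $1$.
\end{example}

\begin{proposition}\label{universal}
The grading group of each standard grading $\Gamma$ above is its universal group $\cU$. Every split torus preserving all components of $\Gamma$ is contained in $\bS_\Gamma=(\cU/A)^D$.
\end{proposition}
\begin{proof}
A maximal torus of $\bH$ is its own centralizer, which settles the Cartan case.

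In the Cayley--Dickson case, compute degrees in the universal group. The identity $\{\iota_1(1),\iota_1(y),\iota_2(z)\}=\iota_2(yz)$ shows that $a\mapsto\deg\iota_2(C_a)^+-\deg\iota_2(1)^+$ is additive. By \eqref{products}, this map and the degrees of $\iota_1(1)^+$, $\iota_2(1)^+$ (and $E_3^+$ if $m=3$) determine all other degrees as in \eqref{CDdegrees}. In the Tits case, $Q_1$ expresses the degrees in $\cV^-$ through those in $\cV^+$. The map $a\mapsto\deg J_a^+-\deg1^+$ is additive because of the products $x^2$, $x^3$ and $\{x,1,y\}=x\times y$, where $x,y$ have independent degrees; the last one is nonzero by \eqref{id4}. This proves the first assertion.

A split torus preserving the components acts on $\iota_i(C_a)$, resp.\ $J_a$, by similarities of the anisotropic form $n$, resp.\ $N$. So twice, resp.\ three times, any of its weights there equals the multiplier. Hence the torus is scalar on each component, and lies in $\cU^D$.
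\end{proof}

\section{Classification of gradings on the exceptional pairs}

\subsection{Division gradings}

\begin{lemma}\label{octonions}
An octonion algebra with a division set grading, in which $1$ is homogeneous, is equivalent to some $C(K,\nu)$.
\end{lemma}
\begin{proof}
By (G1), multiplication by a nonzero homogeneous element permutes the components. The component $K$ containing $1$ is a subalgebra. If $x\notin K$ is homogeneous, then so is $x^2=t(x)x-n(x)1$, whence $t(x)=0$. So the components are stable under conjugation. If $x,y\neq0$ lie in different components, then $x\bar y\notin K$, since $x\bar x\in K$. Thus $n(x,y)=t(x\bar y)=0$. Therefore $K$ is a composition division algebra. If a proper subalgebra $C'\supseteq K$ is a sum of components and $u\notin C'$ is homogeneous, then $C'\oplus C'u$ is a Cayley--Dickson double of $C'$, and again a sum of components. Now iterate.
\end{proof}

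Let $\Gamma$ be a division set grading on an Albert pair $\cV$. By (G1), for $x\ne0$ homogeneous, $Q_x$ maps components onto components, so $x^{-1}$ is homogeneous. Given a homogeneous $0\ne u\in\cV^+$, we can write $\cV=\cV_J$ with $1^+=u$ and $1^-=u^{-1}$. Since $Q_1$ is the identity, both copies of $J$ then have the same components. Let $J_0$ be the one containing $1$. The form $T$ on $\cV^+\times\cV^-$ does not depend on $u$.

\begin{lemma}\label{trace}
If $x\notin J_0$ is homogeneous, then $T(x)=0$.
\end{lemma}
\begin{proof}
The space $J_0$ is closed under squares, hence under inverses. So $y=x^{-1}$, $x^\#$ and $y^\#$ are homogeneous and outside $J_0$. Suppose $T(x)\ne0$; we may assume $T(x)=1$. Then $S(y)\neq0$, and projecting $y^\#=y^2-T(y)y+S(y)1$ onto $J_0$ gives $y^2\in\FF1$. Therefore $x^2\in\FF1$, and \eqref{id1} gives $x^\#=-x$. Thus $c=x-1\neq0$ satisfies $c^\#=0$ and $T(c)=-2$. We will find a nonzero homogeneous element of norm $0$, which is a contradiction.

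If $\chr\FF\ne2$, then $-c/2$ is a primitive idempotent. Take a homogeneous $z=z_2+z_1+z_0$ with Peirce component $z_1\neq0$. The elements $U_xz=z_2-z_1+z_0$ and $D(x,1)^2z=4(z_2+z_0)$ are homogeneous. So either $z=z_1$ or (G2) applies, and in both cases $z_1$ is homogeneous. But $N(z_1)=0$.

If $\chr\FF=2$, then $T(c)=0$, and for any $z$,
\[
\{x,1,z\}=c\times z+T(z)c+T(c,z)1=T(w)1-w,\quad\text{where } w=c\times(z+T(z)1).
\]
As $\dim(c\times J)=10$, this is nonzero for some homogeneous $z$. By \eqref{id3} and \eqref{id4}, $w^\#\in\FF c$ and $N(w)=0$. Hence $N(T(w)1-w)=T(w)S(w)-N(w)=0$.
\end{proof}

\begin{lemma}\label{Steiner}
Every division set grading on an Albert pair is a Tits grading.
\end{lemma}
\begin{proof}
For a component $Y$ of $\cV^+$, let $Y^\vee\subseteq\cV^-$ be the annihilator of the other components of $\cV^+$. Lemma~\ref{trace}, applied with every $u\in Y\setminus0$, says that $u^{-1}\in Y^\vee$. Every nonzero homogeneous element of $\cV^-$ is such an inverse. Hence the $Y^\vee$ are the components of $\cV^-$, and $Y^\#\subseteq Y^\vee$, $(Y^\vee)^\#\subseteq Y$.

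Let $Y\ne Y'$, $0\ne x\in Y$ and $0\ne y\in Y'$. By \eqref{id1},
\begin{equation}\label{cross}
x\times y=-N(x)U_{x^{-1}}y.
\end{equation}
So $x\times Y'$ is a component, and likewise $Y\times y$. They meet, so they are equal and independent of $x$ and $y$. Call this component $(Y*Y')^\vee$. Then $Y*Y'$ is the only component $Y''$ with $T(Y\times Y',Y'')\ne0$. It differs from $Y$ because $Y\times Y\subseteq Y^\vee$, and similarly from $Y'$. As $T(x\times y,z)$ is symmetric, the sets $\{Y,Y',Y*Y'\}$ are the blocks of a Steiner triple system.

The components of $\cV^-$ form such a system too. Since $(x\times y)^\#=-x^\#\times y^\#$ by \eqref{id3}, the map $Y\mapsto Y^\vee$ is an isomorphism between the two systems. So is the map induced by the norm similarity $U_{x^{-1}}$. By \eqref{cross}, it follows that the symmetry $Y'\mapsto Y*Y'$, $Y\mapsto Y$, is an automorphism for every $Y$. A Steiner triple system with this property and fewer than $81$ points is an affine space over $\ZZ_3$ (\cite{H60}, \cite{B58}), and ours has at most $27$ points.

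We can therefore label the components $J_a$ by $a\in A=\ZZ_3^r$, with $1\in J_0$, so that the blocks are the triples with sum zero. For $a\neq 0$ and $y\in J_a$ we have $1\times y=-y$, so $J_a=J_{-a}^\vee$; also $J_0=J_0^\vee$. Thus $J_a\times J_b\subseteq J_{a+b}$, $J_a^\#\subseteq J_{2a}$, and $T(J_a,J_b)=0$ unless $a+b=0$. By \eqref{id1}, this is an $A$-grading on $J$.
\end{proof}

The next proof is a graded version of the recognition of first Tits constructions by Petersson and Racine (\cite{PR84}, \cite[\S42]{GPR}).

\begin{lemma}\label{Titsparameters}
Let $J$ have a division grading with support $A=\ZZ_3^r$, $r\ge1$, and fix a basis $a_1,\dots,a_r$ of $A$. Then $J$ is graded isomorphic to an algebra $J(D,\mu)$ of Example~\ref{Tits}, and $N$ induces a homomorphism $\nu\colon A\to\FF^\times/N(J_0^\times)$. The graded isomorphism classes of such algebras correspond bijectively to the isomorphism classes of the data
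\[
(D,\nu)\ \text{ if } r=1,\qquad (L,\rho,\nu)\ \text{ if } r=2,\qquad (\omega,\nu)\ \text{ if } r=3.
\]
A change of basis with matrix $M$ raises $\rho$, resp.\ $\omega$, to the power $\det M$.
\end{lemma}
\begin{proof}
Let $D=\bigoplus_{a\in A'}J_a$, $0\neq v\in J_{a_r}$ and $\mu=N(v)$. Write $x\cdot w=-x\times w$. For $x,y\in D$ and $w\perp D$, linearizing \eqref{id2} in the direction $w$ gives $x\cdot(y\cdot(x\cdot w))=(U_xy)\cdot w$. Also $1\cdot w=w$. By \eqref{cross}, $x\mapsto x\cdot v$ is a bijection of $D$ onto $\bigoplus_{a\in A'}J_{a+a_r}$. So $(xy)\cdot v=x\cdot(y\cdot v)$ defines a graded unital product on $D$.

Its multiplication operators satisfy $L_{U_xy}=L_xL_yL_x$, whence $L_{x^2}=L_x^2$ and $U_x=L_xR_x$. By \eqref{id4}, $N(xy)=N(x)N(y)$ in all scalar extensions. So for $x$ invertible $L_x$ is a norm similarity of $D$, and therefore $U_x=L_xL_x^*$. By density, $R_x=L_x^*$ for all $x$. It follows that $D$ is alternative, and that $T(x,y)=T(xy)$ is a nondegenerate associative form. As $T$ vanishes on nilpotent elements, $D_{\bar\FF}$ is semisimple. It has dimension $9$ and degree at most $3$, so it is $M_3(\bar\FF)$ or the product of $\bar\FF$ and an octonion algebra. In the second case the center of $D$ is a $2$-dimensional graded subalgebra. Its support is a $3$-group, so it lies in $J_0$ and is a quadratic field. This is impossible, since $9$ is odd. Thus $D$ is central simple and associative.

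By \eqref{id2}, $v\times v^{-1}=-1$, so $T(x\cdot v,v^{-1})=T(x)$. Together with \eqref{id4}, this shows that the norm of $x_0+x_1\cdot v+x_2\cdot v^{-1}$ is \eqref{Titsnorm}. Hence $J\cong J(D,\mu)$, and $\nu$ is a homomorphism. By associativity, $(xy)\cdot w=x\cdot(y\cdot w)$ for all $w\in D\cdot v$. So another choice of $v$ leaves the product unchanged, and it multiplies $\mu$ by an arbitrary element of $N(J_0^\times)$. With the description of $D$ in Example~\ref{Tits}, this gives the stated invariants.

Let $r\ge2$. We have just seen that adding an element of $A'$ to $a_r$ does not change $D$. For $r=3$, interchanging $a_1$ and $a_2$ inverts $\omega$. These changes and the interchange of $a_{r-1}$ and $a_r$ generate $\GL(A)$, so it remains to consider the latter. If $r=3$, put $L=\FF[v_1]$ and $\rho(v_1)=\omega v_1$. In both cases $u=v_{r-1}$ satisfies $ux=\rho(x)u$ for $x\in L$, that is, $u\cdot(x\cdot v)=\rho(x)\cdot(u\cdot v)$. Now $x\cdot u=T(x)u-xu-ux=\rho^2(x)u$, so
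\[
v\cdot(x\cdot u)=(\rho^2(x)u)\cdot v=\rho^2(x)\cdot(v\cdot u).
\]
Hence the interchange inverts $\rho$.
\end{proof}

\subsection{Standard refinements and their equivalences}

\begin{proposition}\label{structure}
Let $\Gamma$ be any set grading on an exceptional pair $\cV$. There is a split torus $\bS$, preserving its components, such that $\Gamma^{\bS}$ is standard.
\end{proposition}
\begin{proof}
If $\cV$ is an Albert pair, we may assume by Lemma~\ref{Steiner} that some nonzero homogeneous element is not invertible. Lemma~\ref{idempotent} gives a homogeneous idempotent of rank $1$ or $2$. In the second case its Peirce $0$-space is a graded pair of lines, by Lemma~\ref{peirce}. So there is a homogeneous idempotent $e_3$ of rank $1$, and $B=\cV_1(e_3)$ is graded. If $\cV$ is a bi-Cayley pair, put $B=\cV$, and regard it as the Peirce $1$-space of an idempotent $e_3$ of an (ungraded) Albert pair.

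\emph{Case 1: $B$ has a homogeneous element of rank $1$.} Then the algebra $C$ of Lemma~\ref{coordinates} is isotropic, so $\cV$ is split. There is a homogeneous rank $1$ idempotent $e\in B$. By \eqref{peirceB}, the graded subpair $B_0(e)$ has dimension $5$ and product $Q_xy=T(x,y)x$. Choose a homogeneous idempotent $f_1\neq0$ in it, then $f_2\ne0$ in $B_0(e)\cap B_1(f_1)$, which is the orthogonal complement of $f_1$ in $B_0(e)$, and so on up to $f_5$.

Each of the idempotents $e,f_1,\dots,f_5$ (and $e_3$, if $m=3$) lies in a Peirce space of each of the others. The Peirce index is $0$ between $e$ and the $f_i$, and $1$ between any other two distinct ones. With $2$ on the diagonal, the matrix of indices has determinant $12$ if $m=2$ and $8$ if $m=3$. An idempotent $f$ defines a cocharacter acting by $\lambda^{\sigma i}$ on $\cV_i^\sigma(f)$. Our cocharacters therefore commute and generate a split torus $\bS$ of dimension $6$, resp.\ $7$. It preserves the components by Lemma~\ref{peirce}. Split maximal tori are conjugate, so $\Gamma^\bS$ is a Cartan grading.

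\emph{Case 2: all nonzero homogeneous elements of $B$ have rank $2$.} By Lemmas~\ref{idempotent} and~\ref{peirce}, we can take $c_1,c_2$ in Lemma~\ref{coordinates} to be homogeneous. Then $\iota_1(C)^\sigma$ and $\iota_2(C)^\sigma$ are graded, being Peirce spaces of $c_1$. If $m=3$, so are $\FF E_i^\sigma$ and $\iota_3(C)^\sigma$, by \eqref{products}. These are the weight spaces of the torus $\bS$ given by the $\ZZ^m$-part of \eqref{CDdegrees}.

The products $\{\iota_1(1),\iota_1(y),\iota_2(1)\}=\iota_2(y)$ and $\{\iota_2(1),\iota_2(y),\iota_1(1)\}=\iota_1(y)$ show that $\iota_1(C)^{-\sigma}$ and $\iota_2(C)^\sigma$ induce the same decomposition of $C$. Since $\{\iota_1(1),\iota_1(y),\iota_2(z)\}=\iota_2(yz)$, it is a grading on the algebra $C$, and Lemma~\ref{octonions} applies to it. The map $Q_{\iota_1(1)}$ shows that it does not depend on $\sigma$. The last line of \eqref{products} shows that $\iota_3(C)^\sigma$ induces it too. So $\Gamma^\bS$ is a Cayley--Dickson grading.
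\end{proof}

Call a self-equivalence of a Cayley--Dickson or Tits grading a \emph{translation} if it acts trivially on $A$ and on $\cU/A$. Permutations of the indices $1,\dots,m$ also give self-equivalences of Cayley--Dickson gradings, the odd ones being combined with the conjugation of $C$.

\begin{lemma}\label{translations}
\begin{itemize}
\item[1)] For a Cayley--Dickson grading on $\cA(C)$, the translations are transitive on the triples $(\iota_1(x_1),\iota_2(x_2),\lambda E_3)$ of nonzero homogeneous elements of $\cV^+$. They induce on $\cU$ exactly the maps $g_i\mapsto g_i+b_i$ with $b_i\in A$ and $b_1+b_2+b_3=0$.
\item[2)] For a Tits grading with $r\ge1$, the translations are transitive on the nonzero homogeneous elements of $\cV^+$.
\item[3)] Every equivalence between Cayley--Dickson gradings, or between Tits gradings with $r\ge1$, is composed of a permutation of indices (in the first case), a translation, and an equivalence of the graded algebras $C$, resp.\ $J$.
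\end{itemize}
\end{lemma}
\begin{proof}
1) Complete the three elements to homogeneous idempotents and use these as $c_1,c_2,e_3$ in Case~2 above. We get a new coordinate algebra $C'=C(K',\nu')$. Its component $C'_a$ is identified with $\iota_2(C_ax_2)$, and its norm with $n/n(x_2)$. So right multiplication by $x_2$ is a degree-preserving isometry $C\to C'$. Composition algebras with isometric norms are isomorphic, so $K'\cong K$ and $\nu'=\nu$. A graded isomorphism $C\to C'$ now gives the desired translation. The condition on the $b_i$ says that $\deg E_3$ is fixed.

2) For homogeneous $0\neq d\in D$, the maps sending $(x_0,x_1,x_2)$ to $(x_0d,d^\#x_1d^{-1},dx_2)$ and to $(x_2,x_0,\mu x_1)$ multiply \eqref{Titsnorm} by $N(d)$ and $\mu$. They are translations, and their compositions take $1$ to any nonzero homogeneous element.

3) An equivalence of Cayley--Dickson gradings preserves ranks and the torsion subgroup of $\cU$, so it permutes the spaces $\iota_i(C)$. By 1) and 2), we may assume that our equivalence respects $\iota_1(1)$, $\iota_2(1)$ (and $E_3$ if $m=3$), resp.\ $1$. It is then induced by an isomorphism of algebras, by \eqref{products} in the first case.
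\end{proof}

\begin{remark}
The relation $b_1+b_2+b_3=0$ is missing from the description of the Weyl group of the $\ZZ^3\times\ZZ_2^3$-grading in Section~6 of the arXiv version of \cite{A17}. It will matter in Section~5.
\end{remark}

\subsection{Classification of fine gradings and of $G$-gradings}

\begin{theorem}\label{finepairs}
Let $\FF$ be any field. Every fine set grading on an exceptional Jordan pair over $\FF$ is an abelian group grading. Up to equivalence, the finely graded exceptional pairs and their universal groups are the following, without repetitions.
\begin{itemize}
\item[a)] The Cartan gradings on $\cB$ and $\cA$, with groups $\ZZ^6$ and $\ZZ^7$.
\item[b)] If $\chr\FF\ne2$: for $m=2,3$ and each subgroup $R\le\FF^\times/\FF^{\times2}$ of order at most $8$, one Cayley--Dickson grading with group $\ZZ^m\times\ZZ_2^3$.
\item[c)] If $\chr\FF=2$: for $m=2,3$, each separable quadratic field extension $K$ and each subgroup $R\le\FF^\times/n(K^\times)$ of order at most $4$, one Cayley--Dickson grading with group $\ZZ^m\times\ZZ_2^2$.
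\item[d)] If $\FF$ contains a primitive cube root of $1$: for each subgroup $R\le\FF^\times/\FF^{\times3}$ of order at most $27$, one Tits grading with group $\ZZ\times\ZZ_3^3$, or two if $|R|=27$.
\item[e)] If it does not: for each cyclic cubic field extension $L$ and each subgroup $R\le\FF^\times/N(L^\times)$ of order at most $9$, one Tits grading with group $\ZZ\times\ZZ_3^2$, or two if $|R|=9$.
\item[f)] For each isotopy class of Albert division algebras $J$ containing no first Tits construction, the grading on $\cV_J$ with components $\cV^+$ and $\cV^-$, with group $\ZZ$.
\end{itemize}
Here $R$ is the image of $\nu$, and field extensions are taken up to isomorphism.
\end{theorem}
\begin{proof}
Fine gradings are standard by Proposition~\ref{structure}. The largest rank of a homogeneous element is $1$, $2$ and $3$ in the three families, and it is attained by all nonzero elements of some component. So a fine refinement of a standard grading belongs to the same family, and has larger $r$ if it is proper.

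Every composition algebra $K$ is a Cayley--Dickson double, unless $K=\FF$, or $\chr\FF=2$ and $\dim K=2$. So the fine Cayley--Dickson gradings are those in b) and c). A Tits grading with $r=0$ can be refined exactly when $J$ is isotopic to a first Tits construction. One with $r=1$ can always be refined, since division algebras of degree $3$ are cyclic by Wedderburn's theorem. One with $r=2$ can be refined exactly when $\FF$ contains a primitive cube root of $1$, by Example~\ref{Tits} and Kummer theory.

By Lemma~\ref{translations}, it remains to classify the graded algebras up to $\GL(A)$. The orbit of $\nu$ is determined by its image, which gives b) and c). In d) and e) we can fix $\omega$ or $\rho$, and then Lemma~\ref{Titsparameters} leaves only $\SL(A)$ to act. The $\GL(A)$-orbit of $\nu$ splits into two $\SL(A)$-orbits exactly when $\nu$ is injective.
\end{proof}

For instance, over $\mathbb R$ each split exceptional pair has two fine gradings, and each nonsplit one has one. Over the field of two elements, $\cB$ has two and $\cA$ has three.

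\begin{theorem}\label{Ggradings}
Let $\FF$ be any field and $G$ an abelian group. Every $G$-graded exceptional pair is isomorphic to one in exactly one of the following families.
\begin{itemize}
\item[1)] A split pair, graded through a homomorphism $X\to G$. Two of these are isomorphic if and only if the homomorphisms are conjugate under the Weyl group of $\Phi$.
\item[2)] The pair $\cB(C)$ or $\cA(C)$, with $C=C(K,\nu)$, graded by \eqref{CDdegrees}, where now $A\le G$ and $g_i\in G$. A complete set of invariants consists of $A$, the isomorphism class of $K$, the map $\nu$, the multiset of cosets $g_i+A$ and, if $m=3$, the sum $g_1+g_2+g_3$.
\item[3)] The pair $\cV_J$, with $J$ as in Example~\ref{Tits}, $A\le G$ and $\deg J_a^\sigma=\sigma g+a$ for some $g\in G$. A complete set of invariants consists of $A$, the coset $g+A$, and the data of Lemma~\ref{Titsparameters} if $A\neq0$, or the isotopy class of $J$ if $A=0$.
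\end{itemize}
\end{theorem}
\begin{proof}
Let $\Delta$ be a $G$-grading and $\Gamma=\Delta^\bS$ a standard refinement. Then $\Delta$ is induced by a homomorphism $\alpha\colon\cU(\Gamma)\to G$. Components of $\Gamma$ whose degrees differ by an element of $A$ have the same $\bS$-weight, so $\alpha$ is injective on $A$. Hence $\Delta$ is in the list.

Conversely, if $\alpha$ is injective on $A$, then $\Gamma=\Delta^{\bS_\Gamma}$. By Proposition~\ref{universal}, $\bS_\Gamma$ is then a maximal split torus in the centralizer of $G^D$, which is smooth. The maximal split tori of a smooth connected affine group are conjugate under its rational points (\cite[Theorem~C.2.3]{CGP}). So if two $G$-gradings in the list are isomorphic, some isomorphism is an equivalence of their standard refinements. In family 1) such a map normalizes the maximal torus. For 2) and 3), apply Lemmas~\ref{translations} and~\ref{Titsparameters}.
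\end{proof}

\section{Classification of fine set gradings on the triple systems}

From now on $\FF$ is algebraically closed, of any characteristic, and $\cV$ is $\cB$ or $\cA$. All standard gradings now have $1$-dimensional components. Up to equivalence, they are the Cartan grading, one Cayley--Dickson grading if $\chr\FF\ne2$, and one Tits grading on $\cA$ if $\chr\FF\neq3$.

Let $\theta_0$ be the map of $\cV^+\oplus\cV^-$ that interchanges $x^+$ and $x^-$ for all $x$, and put $\widetilde\bH=\bH\rtimes\langle\theta_0\rangle$. The points of $\widetilde\bH$ outside $\bH$ are called \emph{outer}, and those of order $2$ are the \emph{involutions} of $\cV$. An involution $\theta$ makes $\cV^+$ a triple system $\cT_\theta$, with product $Q_x\theta(y)$. Two such systems are isomorphic if and only if the involutions are conjugate. The gradings on $\cT_\theta$ are the gradings on $\cV$ that are \emph{$\theta$-stable}, meaning that $\theta$ permutes the components. The \emph{polarized} system $\cP(\cV)$ is $\cV^+\oplus\cV^-$, with product $(Q(x^+)y^-,Q(x^-)y^+)$.

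The Jordan pair of a simple triple system is either simple or the product of a simple pair and its opposite. So the $\cT_\theta$ and the $\cP(\cV)$ are all the simple exceptional triple systems. Their list is classical over the complex numbers (see \cite{N81}); we recover it below in the form we need.

If $\Gamma$ is $\theta$-stable, we write $\bar\theta$ for the automorphism $\deg x\mapsto\deg\theta(x)$ of $\cU(\Gamma)$.

\subsection{Stable refinements}

\begin{lemma}\label{stabletorus}
An automorphism $\theta$ of a connected reductive group with $\theta^2=1$ stabilizes a maximal torus, in any characteristic.
\end{lemma}
\begin{proof}
This is clear if all Borel subgroups are stable, so assume they are not. It suffices to find $g$ such that the semisimple part $s$ of $g\theta(g)^{-1}$ is not central. Indeed, then $\theta(s)=s^{-1}$, and induction applies to the connected centralizer of $s$, which is reductive of maximal rank.

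Some Borel subgroup $B$ is stable (\cite[7.2]{St68}). If $\theta$ moves a simple root $\alpha$, viewed as a character of $B$, take $g\in B$ with $\alpha(g)\ne\alpha(\theta(g))$. Otherwise $\theta$ preserves the types of parabolic subgroups. A gallery from $B$ to an unstable Borel subgroup gives a minimal parabolic subgroup containing a stable and an unstable one. This parabolic subgroup is stable, and $\theta$ acts on its quotient $\mathrm{PGL}_2$ as conjugation by an element of order $2$. The product of that element and a general conjugate of it is regular semisimple, and this gives $g$.
\end{proof}

\begin{proposition}\label{stablerefinement}
Let $\theta$ be an outer element which is an involution or is semisimple, and let $\Delta$ be a $\theta$-stable grading on $\cV$. There is a torus $\bS$ such that $\Delta^\bS$ is fine and $\theta$-stable. In particular, the fine set gradings on $\cT_\theta$ are exactly the $\theta$-stable fine gradings on $\cV$.
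\end{proposition}
\begin{proof}
Let $Z$ be the identity component of the algebraic group of automorphisms preserving every component of $\Delta$. By Proposition~\ref{structure} and the conjugacy of maximal tori, $\Delta^\bS$ is fine for every maximal torus $\bS$ of $Z$. We need one normalized by $\theta$. If $\theta$ is semisimple, it exists by \cite[7.5]{St68}.

Otherwise $\chr\FF=2$. Then either $\Delta$ is the Tits grading, which is fine, or $Z$ contains a maximal torus of $\bH$. In the second case, since $\cV^\pm$ are minuscule, the root subgroup of $\alpha\in\Phi$ lies in $Z$ if and only if any two weight spaces whose weights differ by $\alpha$ lie in one component. This condition is symmetric in $\pm\alpha$. So $Z$ is reductive, and Lemma~\ref{stabletorus} applies.
\end{proof}

Our task is thus to classify, for each fine $\Gamma$, the involutions stabilizing $\Gamma$ up to conjugation by $\Aut(\Gamma)$. We call these the \emph{classes} for $\Gamma$.

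\subsection{Involutions}
By (F3), an outer element $\theta$ of $\cB$ extends uniquely to an outer element of $\cA$ interchanging $E_3^+$ and $E_3^-$. The extension maps $W^+$ to $W^-$. Identify $W^-$ with the dual of $W^+$ by $T$, and then with $W^+$ by $q$. This extends (F3) to an isomorphism
\[
\widetilde\bH(\FF)/\FF^\times\longrightarrow\Ort(W,q)/\{\pm1\},\qquad\theta\mapsto\pm\tau .
\]
The image $\tau_0$ of $\theta_0$ interchanges $E_1$ and $E_2$ and is $-1$ on $\iota_3(C)$. Outer elements invert $\Gm$, so all elements of a coset $\theta\FF^\times$ are conjugate under $\FF^\times$ and have the same square.

\begin{lemma}\label{involutionsB}
An outer element $\theta$ of $\cB$ is an involution if and only if $\tau^2=1$ and, when $\chr\FF\neq2$, the eigenspaces of $\tau$ have dimensions $1,9$ or $5,5$. Involutions are classified up to conjugacy by $d=\min\rk(\tau\pm1)$. The values of $d$ are $1,5$ if $\chr\FF\ne2$, and $1,3,5$ if $\chr\FF=2$.
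\end{lemma}
\begin{proof}
We have $\theta^2\in\FF^\times$ if and only if $\tau^2=\pm1$, and $\tau^2=-1\ne1$ is impossible because $\tau\notin\SO(W)$. In that case $\theta^2=\pm1$, since it commutes with $\theta$. In characteristic $2$, the elements of order $2$ outside $\SO(W)$ are classified by the odd number $\rk(\tau-1)$; these are the classes $b_1,b_3,b_5$ of \cite{AS76}.

Let $\chr\FF\ne2$. The automorphisms of $H_3(C)$ fixing the $E_i$ form the group $\mathrm{Spin}(\iota_3(C))$. Let $f$ be one that acts on $\iota_3(C)$ diagonally, with $2l$ entries $-1$ and the others $1$. Then $(\theta_0f)^2=f^2$ acts on $\cB$ as $(-1)^l$, and the eigenspaces of $\tau_0f$ have dimensions $2l+1$ and $9-2l$. This covers all conjugacy classes of $\tau$.
\end{proof}

Denote these systems by $\cT_\cB^d$. Let $\cT_\cA$ and $\cT'_\cA$ be the systems given by the extensions to $\cA$ of the involutions with $d=1$ and $d=5$. The systems studied in \cite{A17} are $\cT_\cB^1$ and $\cT_\cA$.

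An extended involution gives $\cT_\cA$ only if $d=1$. Indeed, in $\cT_\cA$ a rank $1$ element with $U_cc=c$ is, up to sign, a primitive idempotent of $H_3(C)$, and these are all conjugate. The next lemma shows that every other involution of $\cA$ gives $\cT'_\cA$.

\begin{lemma}\label{Cartanclasses}
The classes for the Cartan grading on $\cB$ are given by the following table, with one class for each entry $d$. The number $k$ is the rank of the fixed lattice of $\bar\theta$.
\[
\begin{array}{c|cccccc}
(n_1,n_2,n_3)&(5,0,0)&(3,1,0)&(3,0,2)&(1,2,0)&(1,1,2)&(1,0,4)\\ \hline
k&0&1&2&2&3&4\\
d,\ \chr\FF\ne2&5&5&5&5&5&1,\,5\\
d,\ \chr\FF=2&5&5&3&5&3&1
\end{array}
\]
The classes for the Cartan grading on $\cA$ are their extensions. The two with $k=2$ become equal, and there are no other coincidences.
\end{lemma}
\begin{proof}
The maximal torus splits $W$ into five hyperbolic planes, and $\tau$ permutes their ten isotropic lines. Say $\tau$ interchanges the two lines in $n_1$ planes, interchanges $n_2$ pairs of planes, and is $\pm1$ on each of the remaining $n_3$ planes. Here $n_1$ is odd, as $\tau\notin\SO(W)$, and $k=n_2+n_3$. These numbers and the number of minus signs determine $\tau$ up to conjugacy in the normalizer of the torus. If $\chr\FF=2$, then $d=n_1+2n_2$. Otherwise Lemma~\ref{involutionsB} requires equally many signs of each kind, or four equal signs. This gives the table.

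For $\cA$, the map $w=-\bar\theta$ lies in the Weyl group of $E_6$ and $w^2=1$. So $w$ fixes one of the $27$ weights of $\cV^+$. After conjugation by $\Aut(\Gamma)$, we may assume that $\theta$ interchanges $E_3^+$ and $E_3^-$, so it is an extension. The number $k$ and the isomorphism class of $\cT_\theta$ are invariants, so only the two classes with $k=2$ can merge. All products of two orthogonal reflections are conjugate in the Weyl group of $E_6$. Hence, if $k=2$, we can arrange that $\bar\theta$ is the one of type $(1,2,0)$, and the two classes do merge.
\end{proof}

Every involution stabilizes a Cartan grading, by Proposition~\ref{stablerefinement} applied to the trivial grading. So $\cT_\cA$ and $\cT'_\cA$ are the only systems $\cT_\theta$ for $\cA$.

Now let $\chr\FF\ne2$ and let $\Gamma$ be the Cayley--Dickson grading. An outer element $\theta$ that stabilizes $\Gamma$ and does not permute the indices satisfies
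\begin{equation}\label{shifts}
\bar\theta(g_i)=-g_i+b_i,\qquad\bar\theta|_A=M,\qquad b_1+b_2+b_3=0 .
\end{equation}
It acts on the eight lines $\iota_i(C_a)$ by $a\mapsto Ma+b_i$. (For $\cB$, the index $3$ refers to the extension to $\cA$.)

\begin{lemma}\label{CDclasses}
There are ten classes for the Cayley--Dickson grading on $\cB$. They are represented by $\tau=\tau'\oplus\tau''$, with $\tau'$ acting on $\FF E_1\oplus\FF E_2$ and $\tau''$ a signed permutation of a homogeneous orthonormal basis of $\iota_3(C)$. The table gives the underlying permutation $\pi$ of $A$ and the set of its fixed points that carry the sign $-1$.
\begin{center}
\begin{tabular}{c|c|l|l|c}
 &$\tau'$&$\pi$&minus signs&$d$\\ \hline
1&reflection&identity&none&1\\
2&reflection&identity&an affine plane&5\\
3&reflection&identity&four noncoplanar points&5\\
4&reflection&nonzero translation&&5\\
5&reflection&transvection&two points along its direction&5\\
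6&reflection&transvection&two points not along it&5\\
7&reflection&no fixed point, $M\neq1$&&5\\
8&identity&identity&one point&1\\
9&identity&identity&five points&5\\
10&identity&transvection&three points&5
\end{tabular}
\end{center}
On $\cA$ there are eight classes: 3 merges with 4, and 7 merges with one of 5 and 6.
\end{lemma}
\begin{proof}
Modulo $\FF^\times$, the group $\langle\Aut(\Gamma),\theta_0\rangle$ of $\cB$ embeds in
\[
\big(\Ort_2\times(\{\pm1\}^8\rtimes\AGL(A))\big)/\{\pm1\}.
\]
The latter group has dimension $1$ and $2^{11}\cdot168$ connected components. So does the former, since the diagonal group is $(\FF^\times)^2\times\ZZ_2^3$ and, by Lemma~\ref{translations}, it has index $2\cdot64\cdot168$ in $\Aut(\Gamma)$. Hence the two groups are equal.

An element $\pi\in\AGL(A)$ with $\pi^2=1$ has linear part $M$ equal to $1$ or to a transvection. In each case there are two conjugacy classes, according to whether $\pi$ has fixed points. The class of $\tau''$ is determined by $\pi$ and the signs on its fixed points, up to the centralizer of $\pi$. The group $\AGL(A)$ is $3$-transitive and has two orbits on sets of four points. The centralizer of a transvection acts on the fixed plane as the group of order $8$ preserving the direction. Finally, up to the sign of $\tau$, either $\tau'$ is a reflection or $\tau'=1$. Imposing Lemma~\ref{involutionsB} gives the table. In classes 1--7, $\theta$ fixes the indices. In classes 8--10, it interchanges $1$ and $2$.

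An involution stabilizing the grading on $\cA$ fixes some index, so it is conjugate to an extension. Classes merge exactly when they arise from one involution by different choices of that index. In classes 8--10 there is no choice. The involutions with $M=1$ and all $b_i=0$ differ from $\theta_0$ by a diagonal automorphism, so they form classes 1 and 2. These are distinguished by $\cT_\theta$. Class 3 therefore has $b_3=0$ and $b_1=b_2\neq0$, and the other two choices of index turn it into class 4. In class 7, $b_3$ is nonzero in $\ker(M+1)/\operatorname{im}(M+1)\cong\ZZ_2$. By \eqref{shifts}, exactly one of $b_1,b_2$ is zero there. So one choice of index gives class 5 or 6, and the other two give class 7.
\end{proof}

\begin{lemma}\label{Titsclasses}
If $\chr\FF\neq3$, there are two classes for the Tits grading. One contains $\theta_0$. The other gives $\cT'_\cA$ and has $\bar\theta|_A\ne1$.
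\end{lemma}
\begin{proof}
By Lemmas~\ref{Titsparameters} and~\ref{translations}, $\langle\Aut(\Gamma),\theta_0\rangle/\FF^\times$ has a normal $3$-subgroup with quotient $\SL(A)\times\langle\theta_0\rangle$. By Sylow's theorem, the class of an involution is determined by that of $M=\bar\theta|_A$, which is $1$ or $\operatorname{diag}(1,-1,-1)$. Likewise, the second $M$ lifts to a self-equivalence $\psi$ of order $2$ of the algebra $J$, and $\theta_0\psi$ is an involution.

The map $\psi$ interchanges $12$ pairs of components, and it is the identity on the sum $L\cong\FF^3$ of the other three. So $\rk(\psi-1)=12$. Write $J=H_3(C)$ with $E_i\in L$. A nontrivial $M$-invariant character of $A$ gives an automorphism that commutes with $\psi$ and permutes the $E_i$ cyclically. Hence $\psi-1$ has rank $4$ on $\iota_3(C)$, and $d=5$.
\end{proof}

\begin{theorem}\label{settriples}
Let $\FF$ be algebraically closed. The fine set gradings on the nonpolarized simple exceptional Jordan triple systems have $1$-dimensional components. Up to equivalence, they correspond to the classes in Lemmas~\ref{Cartanclasses}, \ref{CDclasses} and~\ref{Titsclasses}. Their numbers are
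\[
\begin{array}{c|ccccc}
\chr\FF&\cT_\cB^1&\cT_\cB^3&\cT_\cB^5&\cT_\cA&\cT'_\cA\\ \hline
\neq2,3&3&-&14&4&12\\
3&3&-&14&3&11\\
2&1&2&3&2&5
\end{array}
\]
\end{theorem}
\begin{proof}
Combine those lemmas with Proposition~\ref{stablerefinement} and Theorem~\ref{finepairs}.
\end{proof}

\begin{remark}
Not all of these are group gradings. In $\cT_\cA$, take an idempotent $p\neq0,1$ of $C$, and put $x=\iota_3(p)$, $y=\iota_3(\bar p)$. Then $U_xy=x$ and $\{x,E_1,y\}=E_2$. So $E_1$ and $E_2$ have the same degree in the universal group of the Cartan set grading on $\cT_\cA$, although they span different components.
\end{remark}

\begin{remark}\label{rational}
Proposition~\ref{stablerefinement} fails over $\QQ$. Let $K=\QQ(i)$, $C=C(K,1)$ and $c=1+i$. Let $\kappa\in\Aut(C)$ conjugate $K$ and fix the doubling elements. By the Moufang identities, $\iota_1(x)+\iota_2(y)\mapsto\iota_1(c\kappa(x)c)+\iota_2(c^{-1}\kappa(y))$ extends to a norm similarity of $H_3(C)$. This map is self-adjoint, so its composition with $\theta_0$ defines an involution $\theta$ of $\cB(C)$ stabilizing the Cayley--Dickson grading. A proper $\theta$-stable refinement would split $K$ into two orthogonal lines $\QQ z$, $\QQ iz$ permuted by $y\mapsto c^{-1}\bar y$. This is impossible, because $n(c)=2$ is not a square. So this grading is fine on the triple system but not on the pair.
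\end{remark}

\section{Classification of fine group gradings on the triple systems}

Let $\Gamma$ be a fine grading on $\cV$, with universal group $\cU$ and diagonal group $\bD=\cU^D$. Let $\theta$ be an outer element stabilizing $\Gamma$, not necessarily an involution. Call $(\Gamma,\theta)$ \emph{admissible} if $\bar\theta^2=1$ and $\bar\theta|_A=1$. Put $\cU_\theta=\cU/(1-\bar\theta)\cU$, and let $\Gamma_\theta$ be the induced $\cU_\theta$-grading on $\cV$. The dual of $\cU_\theta$ is the centralizer $\bD^\theta$ of $\theta$ in $\bD$.

\begin{lemma}\label{coinvariants}
If $(\Gamma,\theta)$ is admissible, then $A$ embeds in $\cU_\theta$. For $\cB$, the possible $\bar\theta$, up to conjugation by $\Aut(\Gamma)$, and the groups $\cU_\theta$ are as follows.
\begin{itemize}
\item[1)] Cartan: the six columns of Lemma~\ref{Cartanclasses}. For $k=0,\dots,4$ the groups are $\ZZ_2^6$, $\ZZ\times\ZZ_2^4$, $\ZZ^2\times\ZZ_2^2$, $\ZZ^3$, $\ZZ^4$.
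\item[2)] Cayley--Dickson, indices fixed: $(b_1,b_2)=(0,0)$, $(b,b)$, $(b,0)$ or $(b,b')$, with $b,b'$ independent. The groups are $\ZZ_2^5$, $\ZZ_4\times\ZZ_2^3$, $\ZZ_4\times\ZZ_2^3$, $\ZZ_4^2\times\ZZ_2$.
\item[3)] Cayley--Dickson, indices interchanged: $\bar\theta(g_1)=-g_2$. The group is $\ZZ\times\ZZ_2^3$.
\end{itemize}
For $\cA$, each group acquires a factor $\ZZ_2$, the two cases with $k=2$ merge, and so do $(b,b)$ and $(b,0)$. The Tits grading gives one more case, with group $\ZZ_2\times\ZZ_3^3$. For both pairs, $(b,b')$ is the only case not realized by an involution.
\end{lemma}
\begin{proof}
In 1), $w=-\bar\theta$ is a product of reflections in orthogonal roots $\alpha_1,\dots,\alpha_k$, so
\begin{equation}\label{oneplusw}
(1-\bar\theta)x=2x-\sum(x,\alpha_i)\alpha_i .
\end{equation}
A lattice with an involution is a sum of trivial, sign and regular summands. The number $l$ of regular summands is the rank of \eqref{oneplusw} on $X/2X$, and $\cU_\theta\cong\ZZ^k\times\ZZ_2^{6-k-l}$. The form on $X/2X$ is nondegenerate, and squared lengths in $2X$ are multiples of $8$. So any three of the $\alpha_i$ are independent modulo $2X$, and $l=k$ for $k\le3$. For $k=4$ we have $l\le6-k=2$, and $l\geq2$ because the map differs from the one for $k=3$ by a map of rank $1$.

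Case 2) follows from \eqref{shifts}, which gives the relations $2g_i=b_i$. In 3), $\bar\theta^2=1$ gives $\bar\theta(g_1)=-g_2+b$ and $\bar\theta(g_2)=-g_1+b$, and a translation removes $b$. For the Tits grading, a translation turns $\bar\theta$ into $\bar\theta_0$. In the other cases for $\cA$ we can assume, as before, that $\theta$ is an extension. Then $\cU$ is the direct sum of the group for $\cB$ and $\ZZ\deg E_3^+$, on which $\bar\theta=-1$. The mergers and the last assertion follow from Lemmas~\ref{Cartanclasses}--\ref{Titsclasses} and their proofs: $(0,0)$ is realized by classes 1 and 2, $(b,b)$ by 3, $(b,0)$ by 4, and case 3) by 8 and 9.
\end{proof}

\begin{lemma}\label{rigidity}
Let $(\Gamma,\theta)$ and $(\Gamma',\theta')$ be admissible, with $\bD^\theta\subseteq\bD'^{\theta'}$. Then $\Gamma=\Gamma'$, unless $\Gamma$ is a Cartan grading and $k=3$.
\end{lemma}
\begin{proof}
The grading $\Gamma'$ refines $\Gamma_\theta$, and $\cU_\theta$ is a quotient of $\cU'_{\theta'}$. If $\Gamma$ is the Tits grading, then $\Gamma_\theta$ has the same components as $\Gamma$, and we are done.

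If $\Gamma$ is the Cayley--Dickson grading, the lines $\iota_1(C_a)^\sigma$ and $\iota_2(C_a)^\sigma$ are still components of $\Gamma_\theta$, hence of $\Gamma'$. In $\cA$, the images of $Q_{\iota_1(1)}$ and $Q_{\iota_2(1)}$ meet in $\FF E_3$, so this line is graded for $\Gamma'$. By \eqref{products}, so are all components of $\Gamma$.

Let $\Gamma$ be a Cartan grading. No group in case 1) of Lemma~\ref{coinvariants} is a quotient of a group from another case for the same pair: compare free ranks, orders and numbers of generators. So $\bD'$ is also a maximal torus centralizing $\bD^\theta$. The identity component of that centralizer is generated by $\bD$ and the root subgroups for $\alpha\in\Phi\cap(1-\bar\theta)X$. Such an $\alpha$ is orthogonal to all the $\alpha_i$, and by \eqref{oneplusw} we have $\alpha+\sum_{i\in I}\alpha_i\in2X$ for some set $I$. Taking squared lengths gives $|I|=3$. Since $\Phi$ has no five mutually orthogonal roots, $k=3$. So for $k\neq3$ we get $\bD'=\bD$.
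\end{proof}

\begin{theorem}\label{finetriples}
Let $\FF$ be algebraically closed. Up to equivalence, the fine abelian group gradings on the simple exceptional Jordan triple systems are listed below by their universal groups. Each entry stands for one class, or two where indicated.

If $\chr\FF\ne2$, omitting the entries that involve $\ZZ_3$ when $\chr\FF=3$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{10.2cm}}
$\cT_\cB^1$&$\ZZ^4$,\ \ $\ZZ\times\ZZ_2^3$,\ \ $\ZZ_2^5$\\ \hline
$\cT_\cB^5$&$\ZZ^4$,\ \ $\ZZ^2\times\ZZ_2^2$ (two),\ \ $\ZZ\times\ZZ_2^4$,\ \ $\ZZ_2^6$,\ \ $\ZZ\times\ZZ_2^3$,\ \ $\ZZ_2^5$,\ \ $\ZZ_4\times\ZZ_2^3$ (two)\\ \hline
$\cT_\cA$&$\ZZ^4\times\ZZ_2$,\ \ $\ZZ\times\ZZ_2^4$,\ \ $\ZZ_2^6$,\ \ $\ZZ_2\times\ZZ_3^3$\\ \hline
$\cT'_\cA$&$\ZZ^4\times\ZZ_2$,\ \ $\ZZ^2\times\ZZ_2^3$,\ \ $\ZZ\times\ZZ_2^5$,\ \ $\ZZ_2^7$,\ \ $\ZZ\times\ZZ_2^4$,\ \ $\ZZ_2^6$,\ \ $\ZZ_4\times\ZZ_2^4$\\ \hline
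$\cP(\cB)$&$\ZZ^6$,\ \ $\ZZ^2\times\ZZ_2^3$,\ \ $\ZZ_4^3$,\ \ and $G\times\ZZ_2$ for each of the nine classes $G$ of $\cT_\cB^5$\\ \hline
$\cP(\cA)$&$\ZZ^7$,\ \ $\ZZ^3\times\ZZ_2^3$,\ \ $\ZZ\times\ZZ_3^3$,\ \ $\ZZ_4^3\times\ZZ_2$,\ \ $\ZZ_2^2\times\ZZ_3^3$,\ \ and $G\times\ZZ_2$ for each of the seven classes $G$ of $\cT'_\cA$
\end{tabular}
\end{center}

If $\chr\FF=2$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{10.2cm}}
$\cT_\cB^1$&$\ZZ^4$\\ \hline
$\cT_\cB^3$&$\ZZ^3$,\ \ $\ZZ^2\times\ZZ_2^2$\\ \hline
$\cT_\cB^5$&$\ZZ^2\times\ZZ_2^2$,\ \ $\ZZ\times\ZZ_2^4$,\ \ $\ZZ_2^6$\\ \hline
$\cT_\cA$&$\ZZ^4\times\ZZ_2$,\ \ $\ZZ_2\times\ZZ_3^3$\\ \hline
$\cT'_\cA$&$\ZZ^3\times\ZZ_2$,\ \ $\ZZ^2\times\ZZ_2^3$,\ \ $\ZZ\times\ZZ_2^5$,\ \ $\ZZ_2^7$\\ \hline
$\cP(\cB)$&$\ZZ^6$\\ \hline
$\cP(\cA)$&$\ZZ^7$,\ \ $\ZZ\times\ZZ_3^3$
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
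\emph{The systems $\cT_\theta$.} A $G$-grading on $\cT_\theta$ is a $G$-grading $\Delta$ on $\cV$ for which $\theta$ preserves degrees. Let $\Gamma=\Delta^\bS$ be as in Proposition~\ref{stablerefinement}. The homomorphism $\alpha\colon\cU\to G$ inducing $\Delta$ satisfies $\alpha\bar\theta=\alpha$, and it is injective on $A$, as in Theorem~\ref{Ggradings}. So $(\Gamma,\theta)$ is admissible and $\Delta$ is a coarsening of $\Gamma_\theta$. Also, every realization of $\Gamma_\theta$ as a group grading on $\cT_\theta$ comes from a $\bar\theta$-invariant homomorphism on $\cU$, so its universal group is $\cU_\theta$.

Leave aside the Cartan case $k=3$. If a group grading refines $\Gamma_\theta$, then so does some $\Gamma'_\theta$, and $\Gamma'=\Gamma$ by Lemma~\ref{rigidity}. Thus $\Gamma_\theta$ is a fine group grading and determines $\Gamma$. We get one equivalence class from each class in Lemma~\ref{Cartanclasses} with $k\ne3$, from each of the classes 1, 2, 3, 4, 8, 9 in Lemma~\ref{CDclasses}, and from the class of $\theta_0$ in Lemma~\ref{Titsclasses}, with the stated mergers for $\cA$.

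Let $k=3$. Then $\bD^\theta$ is a $3$-dimensional torus, times the central $\boldsymbol\mu_2$ in the Albert case. If $\chr\FF\ne2$, the same system has a class with $k=4$. So this torus is not maximal in $\Aut(\cT_\theta)$, and $\Gamma_\theta$ is not fine. If $\chr\FF=2$, no other class on this system has a group of free rank at least $3$, so $\Gamma_\theta$ is fine. The groups are given by Lemma~\ref{coinvariants}.

\emph{The systems $\cP(\cV)$.} The automorphism group scheme acts on the centroid $\FF\times\FF$ of the associated pair $\cV\times\cV^{\mathrm{op}}$ with kernel $\bH$, so it equals $\widetilde\bH$. We classify its maximal diagonalizable subgroupschemes. The diagonal groups of the fine gradings on $\cV$ are among them, since they contain $\Gm$, which no outer element centralizes. There are no others inside $\bH$.

Let $\bQ\not\subseteq\bH$ be diagonalizable. It maps onto the constant group of order $2$, so $\chr\FF\ne2$ and $\bQ$ contains a semisimple outer point $\theta$. Apply Proposition~\ref{stablerefinement} to the grading on $\cV$ defined by $\bQ\cap\bH$. As above, and since $\theta^2\in\bQ\cap\bH$, we get an admissible $(\Gamma,\theta)$ with
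\[
\bQ\subseteq\widetilde\bD:=\langle\bD^\theta,\theta\rangle .
\]
Conversely, $\widetilde\bD$ is diagonalizable for every admissible $(\Gamma,\theta)$. Outside the Cartan case $k=3$, Lemma~\ref{rigidity} shows that it is maximal and determines $\Gamma$ and $\bar\theta$.

Its conjugacy class depends only on $\Gamma$ and $\bar\theta$. Indeed, $\bD=\bD^\theta\bS_\Gamma$ because $A$ embeds in $\cU_\theta$. Moreover, every point of the torus $\bS_\Gamma$ is the product of a $\theta$-fixed point and a commutator $s\theta s^{-1}\theta^{-1}$ with $s\in\bS_\Gamma$. So each element of $\bD(\FF)\theta$ is conjugate under $\bS_\Gamma$ to an element of $\bD^\theta(\FF)\theta$.

In all cases of Lemma~\ref{coinvariants} except $(b,b')$, we may therefore take $\theta$ to be an involution. Then the universal group is $\cU_\theta\times\ZZ_2$, and for $k=3$ the group $\widetilde\bD$ is not maximal, by the first part of the proof.

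In the case $(b,b')$, take $\theta=\theta_0\varphi$, where $\varphi$ is a translation fixing $E_3$ and sending $\iota_1(1)$, $\iota_2(1)$ to vectors of norm $1$. By \eqref{products}, $\varphi$ fixes all $E_i$. So it is an automorphism of $H_3(C)$ and commutes with $\theta_0$. Thus $\theta^2=\varphi^2$ is an isometry of $T$ which is diagonal in a basis of nonisotropic vectors, and $\theta^4=1$. Also, $\theta^2$ is not a square in $\bD^\theta$, since no involution realizes $\bar\theta$. So $\widetilde\bD$ has exponent $4$, has exactly eight squares, and has order $64$ for $\cB$ and $128$ for $\cA$. The universal group is therefore $\ZZ_4^3$, resp.\ $\ZZ_4^3\times\ZZ_2$.
\end{proof}

\begin{remark}
The rows $\cT_\cB^1$ and $\cT_\cA$ of the first table are the results of \cite{A17}. In characteristic $0$, the last nine classes on $\cP(\cA)$ have, up to a factor $\ZZ_2$, the universal groups of the nine outer fine gradings on $\mathfrak e_6$ found by Draper and Viruel \cite{DV16}, as one expects from $\widetilde\bH/\Gm\cong\AAut(\mathfrak e_6)$.
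\end{remark}

\begin{thebibliography}{EKmon}

\bibitem[A17]{A17} D.~Aranda-Orna, \emph{Fine gradings on simple exceptional Jordan pairs and triple systems}, J. Algebra \textbf{491} (2017); arXiv:1508.05230.

\bibitem[AC20]{AC20} D.~Aranda-Orna and A.~S.~C\'ordova-Mart\'inez, \emph{Fine gradings on Kantor systems of Hurwitz type}, arXiv:2008.09026.

\bibitem[AS76]{AS76} M.~Aschbacher and G.~M.~Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem[B58]{B58} R.~H.~Bruck, \emph{A survey of binary systems}, Springer, 1958.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DM09]{DM09} C.~Draper and C.~Mart\'in, \emph{Gradings on the Albert algebra and on $\mathfrak f_4$}, Rev. Mat. Iberoam. \textbf{25} (2009); arXiv:math/0703840.

\bibitem[DV16]{DV16} C.~Draper and A.~Viruel, \emph{Fine gradings on $\mathfrak e_6$}, Publ. Mat. \textbf{60} (2016), 113--170.

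\bibitem[E98]{E98} A.~Elduque, \emph{Gradings on octonions}, J. Algebra \textbf{207} (1998), 342--354.

\bibitem[EK12]{EK12} A.~Elduque and M.~Kochetov, \emph{Gradings on the exceptional Lie algebras $F_4$ and $G_2$ revisited}, Rev. Mat. Iberoam. \textbf{28} (2012); arXiv:1009.1218.

\bibitem[EKmon]{EKmon} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem[EK18]{EK18} A.~Elduque and M.~Kochetov, \emph{Gradings on the simple real Lie algebras of types $G_2$ and $D_4$}, arXiv:1803.10949.

\bibitem[EK23]{EK23} A.~Elduque and M.~Kochetov, \emph{Almost fine gradings on algebras and classification of gradings up to isomorphism}, arXiv:2308.07230.

\bibitem[GPR]{GPR} S.~Garibaldi, H.~P.~Petersson and M.~L.~Racine, \emph{Albert algebras over commutative rings}, Cambridge University Press, 2024.

\bibitem[H60]{H60} M.~Hall, Jr., \emph{Automorphisms of Steiner triple systems}, IBM J. Res. Develop. \textbf{4} (1960), 460--472.

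\bibitem[L75]{L75} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460, Springer, 1975.

\bibitem[L78]{L78} O.~Loos, \emph{Homogeneous algebraic varieties defined by Jordan pairs}, Monatsh. Math. \textbf{86} (1978), 107--129.

\bibitem[L79]{L79} O.~Loos, \emph{On algebraic groups defined by Jordan pairs}, Nagoya Math. J. \textbf{74} (1979), 23--66.

\bibitem[N81]{N81} E.~Neher, \emph{Klassifikation der einfachen reellen Ausnahme-Jordan-Tripelsysteme}, J. Reine Angew. Math. \textbf{322} (1981), 145--169.

\bibitem[PR84]{PR84} H.~P.~Petersson and M.~L.~Racine, \emph{Springer forms and the first Tits construction of exceptional Jordan division algebras}, Manuscripta Math. \textbf{45} (1984), 249--272.

\bibitem[Sp73]{Sp73} T.~A.~Springer, \emph{Jordan algebras and algebraic groups}, Springer, 1973.

\bibitem[St68]{St68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

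\end{thebibliography}

\end{document}
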